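\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\Ps{{\mathbb P}}
\newcommand\Oc{{\mathcal O}}
\newcommand\Ac{{\mathcal A}}
\newcommand\Uc{{\mathcal U}}
\newcommand\Vc{{\mathcal V}}
\newcommand\tr{{\mathsf T}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Sp{\operatorname{Sp}}

\begin{document}
\begin{center}\bf\Large RECOVERING CURVES AND ABELIAN VARIETIES\\[3pt] FROM THEIR THETA HYPERPLANES\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
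\end{center}

\bigskip
\begin{abstract}
We prove that every indecomposable principally polarized abelian variety, and hence every smooth curve of genus at least two, is determined by its theta hyperplanes labelled by a level two structure. Their intersections with a single line already suffice. We deduce that a general principally polarized abelian variety is determined by its unordered theta hyperplanes, which answers a question of Caporaso and Sernesi. We also give explicit quartic equations for a general canonical curve of arbitrary genus in terms of its labelled theta hyperplanes. Such a reconstruction was known up to genus seven.
\end{abstract}

\noindent{\small \\
AMS Subject classification (2020): 14H42, 14K25, 14H40, 14C34}

\tableofcontents

\section{Introduction}

The theta hyperplanes of a canonical curve $C\subset\Ps^{g-1}$ are the higher genus analogues of the 28 bitangents of a plane quartic. They cut on $C$ the doubles of the odd theta characteristics, and a general curve has $N=2^{g-1}(2^g-1)$ of them. They are also the Gauss images of the odd two-torsion points of the theta divisor, so they make sense for any principally polarized abelian variety (ppav). We call them \emph{labelled} when they are indexed by the odd characteristics through a level two structure.

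The problem of recovering the curve from these hyperplanes goes back to Aronhold \cite{Ar} and Coble \cite{Co}. Caporaso and Sernesi proved by degeneration that a general curve is determined by its unordered theta hyperplanes \cite{CS1,CS2}, and asked in the introduction of \cite{CS2} whether the same holds for abelian varieties. Lehavi treated all smooth plane quartics \cite{L1}. In higher genus, explicit reconstructions of a general curve from its labelled hyperplanes are known for $g=4$ \cite{L2,CKRN}, for $g=5$ \cite{L3} and for $g=6,7$ \cite{CL}. The last two papers rely on certified numerical computations. \c{C}elik and Lehavi note that their method breaks down above genus eight, and ask for a conceptual argument.

For abelian varieties, Grushevsky and Salvati Manni proved that a general ppav is determined by the \emph{gradients} of its odd theta functions \cite{GSM}. A hyperplane gives the gradient only up to a scalar, so there are $N$ independent unknown scalars, and they point out that their argument does not handle these.

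We work over $\C$ and prove the following results.
\begin{itemize}
\item \emph{Every} indecomposable ppav of dimension $g\ge2$ is determined by its labelled theta hyperplanes, and even by their intersections with any one line (Theorem \ref{thm:torelli}). In particular this holds for every smooth curve. The idea is to glue two abelian varieties along their two-torsion. Proportionality of the gradients forces the glued variety to be decomposable, and the decomposition is the graph of an isomorphism.
\item A general ppav is determined by its \emph{unordered} theta hyperplanes (Theorem \ref{thm:unordered}). This answers the question of Caporaso and Sernesi. The proof applies to any family with full monodromy modulo two, so it also covers Prym varieties and gives a new proof of the main theorem of \cite{CS2}.
\item In \emph{every genus} $g\geq3$, quartic equations for a general canonical curve are obtained from its labelled theta hyperplanes by solving linear systems and extracting square roots (Theorems \ref{thm:regular} and \ref{thm:equations}).
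\end{itemize}
We do not decide whether every curve of genus $g\ge4$ is determined by its unordered theta hyperplanes.

The necessary facts on theta functions are collected in Section \ref{sec:theta}. Among them are Sasaki's criterion for indecomposability \cite{Sa} and the relation between gradients and second order theta constants found in \cite{GSM}. The two were combined in \cite{DFGPS} to characterize decomposable ppavs. Gluing along torsion subgroups is a standard construction \cite{FK,LS}. In Section \ref{sec:equations} we use the description of the canonical curve by second order theta functions \cite{BD,Iz}.

\section{Theta hyperplanes}\label{sec:theta}

In this section we fix the notation and recall some known results. General references are \cite{Ig,BL}.

\subsection{Characteristics and gradients}

Let $A$ be a ppav of dimension $g$, and let $T$ be its tangent space at the origin. A period matrix $\tau$ identifies $T$ with $\C^g$ and $A$ with $T/L$, where $L=\tau\Z^g+\Z^g$. For a characteristic $m=(a,b)\in\F_2^{2g}$, written with entries $0$ and $1$, set
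$$
\theta_m(z)=\sum_{p\in\Z^g+a/2}\exp\bigl(\pi i\,p^\tr\tau p+2\pi i\,p^\tr(z+b/2)\bigr).
$$
This function has the parity of $a\cdot b$. We denote by $\Oc$ the set of the $N$ odd characteristics, and by $\langle\ ,\ \rangle$ the standard symplectic form on $\F_2^{2g}$. The letter $n$ always denotes an even characteristic.

The divisors of the $\theta_m$ are the symmetric theta divisors. They correspond canonically to the quadratic forms on $A[2]=L/2L$ which refine the Weil pairing. The form attached to $\theta_m$ is
\begin{equation}\label{eq:quadratic}
Q_m(\tau k+l)=k\cdot l+a\cdot l+b\cdot k,
\end{equation}
that is, the difference of the parities of $m+(k,l)$ and $m$. Its Arf invariant is the parity of $m$. Thus a symplectic isomorphism $\varphi\colon A[2]\to A'[2]$ induces a bijection $m\mapsto\varphi m$ between the odd characteristics of $A$ and those of $A'$.

\begin{defin}
For $m\in\Oc$ let $\ell_m=d\theta_m(0)\in T^*$. If $\ell_m\ne0$, the hyperplane $H_m=\{\ell_m=0\}\subset\Ps(T)$ is the theta hyperplane of characteristic $m$.
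\end{defin}

Suppose $A$ is the Jacobian of a curve $C$. Then $\Ps(T)$ is the canonical space and $\Oc$ is the set of odd theta characteristics. By Riemann's singularity theorem, $\ell_m\neq0$ if and only if the theta characteristic has $h^0=1$, and then $H_m$ cuts twice its divisor on $C$.

Every ppav is a product of indecomposable ones, and the factors are uniquely determined as abelian subvarieties. A ppav is indecomposable if and only if its theta divisor is irreducible \cite[\S3]{CG}. Jacobians of smooth curves are indecomposable.

\subsection{Second order theta functions}

Let $\Theta(z)\in\C^{2^g}$ be the vector with components
$$
\Theta_\sigma(z)=\sum_{p\in\Z^g+\sigma/2}\exp\bigl(2\pi i\,p^\tr\tau p+4\pi i\,p^\tr z\bigr),\qquad\sigma\in\F_2^g.
$$
For $m=(a,b)$, let $P_m$ be the $2^g\times2^g$ matrix whose only nonzero entries are $(P_m)_{\sigma,\sigma+a}=(-1)^{\sigma\cdot b}$. It is an orthogonal matrix, symmetric for even $m$ and skew for odd $m$. For characteristics $k,m$ and vectors $\alpha,\beta\in\C^{2^g}$ one has
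\begin{equation}\label{eq:pauli}
P_kP_mP_k^\tr=(-1)^{\langle k,m\rangle}P_m,\qquad
\alpha\beta^\tr=2^{-g}\sum_m(\alpha^\tr P_m\beta)\,P_m .
\end{equation}
Riemann's addition formula reads
\begin{equation}\label{eq:addition}
\theta_m(z+z')\,\theta_m(z-z')=\Theta(z)^\tr P_m\Theta(z').
\end{equation}

The function $\Theta$ is even. We write $\Theta(z)=v+q(z)+\cdots$, where $v\ne0$ is constant and $q$ is quadratic. By \eqref{eq:addition}, $\ell_m(x)^2=q(x)^\tr P_mv$ for odd $m$. Hence \eqref{eq:pauli} gives the following identity, which is in \cite{GSM}:
\begin{equation}\label{eq:Omega}
\Omega(x):=2^{1-g}\sum_{m\in\Oc}\ell_m(x)^2P_m=q(x)v^\tr-v\,q(x)^\tr .
\end{equation}

An element $\kappa\in\Sym^2T$ is both a quadratic form on $T^*$ and a second order differential operator $\partial_\kappa$.

\begin{lemma}[\cite{Sa}]\label{lem:sasaki}
If $A$ is indecomposable and $0\neq\kappa\in\Sym^2T$, then $\partial_\kappa\Theta(0)\notin\C v$.
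\end{lemma}
\begin{proof}
Assume $\partial_\kappa\Theta(0)=cv$. Apply $\partial_\kappa-c$ to \eqref{eq:addition} in the variable $z'$, at $z'=0$. With $\theta=\theta_0$ we get
$$2\theta\,\partial_\kappa\theta-2\kappa(d\theta,d\theta)=c\,\theta^2.$$
So the Gauss map of the theta divisor takes values in the quadric $\kappa=0$. This is impossible, because the Gauss map of an irreducible ample divisor is dominant \cite[\S4.4]{BL}.
\end{proof}

Applying $\partial_\kappa$ to \eqref{eq:Omega} we obtain a consequence which appears in \cite{DFGPS}.

\begin{cor}\label{cor:noquadric}
If $A$ is indecomposable, no nonzero quadratic form on $T^*$ vanishes on all the $\ell_m$.\qed
\end{cor}

\section{The labelled theta hyperplanes determine the abelian variety}\label{sec:labelled}

In this section $A=T/L$ and $A'=T'/L'$ are indecomposable ppavs of dimension $g\geq2$, and $\varphi\colon A[2]\to A'[2]$ is a symplectic isomorphism. Objects attached to $A'$ carry a prime. We first build a ppav $B$ of dimension $2g$ from these data, and then apply Lemma \ref{lem:sasaki} to $B$.

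\subsection{Gluing along the two-torsion}

The map $\Sp_{2g}(\Z)\to\Sp_{2g}(\F_2)$ is surjective, so we can choose the period matrices in such a way that
$$\varphi(\tau k+l)=\tau'l+k\pmod{2L'}.$$
By \eqref{eq:quadratic}, $\varphi$ then sends the characteristic $(a,b)$ to $(b,a)$. Let $B$ be the ppav with period matrix
$$
\frac12\begin{pmatrix}\tau&I\\ I&\tau'\end{pmatrix}.
$$
On its tangent space we use coordinates $(z,z')$ equal to twice the standard ones. Then $B=(T\oplus T')/\Lambda$, where
$$
\Lambda=\{(\lambda,\lambda')\in L\oplus L'\ :\ \varphi(\lambda\bmod 2L)=\lambda'\bmod 2L'\}.
$$
The Hermitian form of $B$ is one half of the orthogonal sum of those of $A$ and $A'$.

\begin{lemma}\label{lem:product}
Up to nonzero constant factors, the second order theta functions of $B$ are the $4^g$ products $\theta_m(z)\,\theta'_{\varphi m}(z')$.
\end{lemma}
\begin{proof}
The function of index $(a,b)$ is the sum over $p\in\Z^g+a/2$ and $p'\in\Z^g+b/2$ of
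$$
\exp\bigl(\pi i\,p^\tr\tau p+\pi i\,p'^\tr\tau'p'+2\pi i\,p\cdot p'+2\pi i\,p\cdot z+2\pi i\,p'\cdot z'\bigr).
$$
Since $(p-a/2)\cdot(p'-b/2)$ is an integer, we have
$$p\cdot p'\equiv p\cdot b/2+p'\cdot a/2-a\cdot b/4\pmod\Z.$$
The sum is therefore $i^{-a\cdot b}\,\theta_{(a,b)}(z)\,\theta'_{(b,a)}(z')$.
\end{proof}

\begin{lemma}\label{lem:split}
If $B$ is decomposable, then $\varphi$ is induced by an isomorphism of ppavs $A\to A'$.
\end{lemma}
\begin{proof}
The involution $\iota(z,z')=(z,-z')$ is an automorphism of the ppav $B$, so it permutes the indecomposable factors.

Suppose that it does not permute them transitively. Then there is an orthogonal decomposition $T\oplus T'=W_1\oplus W_2$ into nonzero $\iota$-stable complex subspaces, with $\Lambda=(\Lambda\cap W_1)\oplus(\Lambda\cap W_2)$. Taking $\iota$-invariants gives an orthogonal decomposition of $T$ which is compatible with the lattice $\Lambda\cap T=2L$. As $A$ is indecomposable, $T$ lies in $W_1$ or in $W_2$. Taking anti-invariants, we see that the same holds for $T'$. Hence $\{W_1,W_2\}=\{T,T'\}$ and $\Lambda=2L\oplus2L'$. This is false, since $\Lambda$ projects onto $L$.

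So $B$ has exactly two factors, and $\iota$ exchanges them. Thus there is an orthogonal decomposition $T\oplus T'=W\oplus\iota W$ with $\Lambda=\Lambda_W\oplus\iota\Lambda_W$, where $\Lambda_W=\Lambda\cap W$. Since $W\cap\iota W=0$, the space $W$ meets neither $T$ nor $T'$. It is therefore the graph of a linear isomorphism $f\colon T\to T'$. The orthogonality of $W$ and $\iota W$ says that $f$ preserves the Hermitian forms.

The lattices $\Lambda_W$ and $\Lambda$ have the same projections to $T$ and to $T'$, namely $L$ and $L'$. Hence $f(L)=L'$. Finally $(\lambda,f\lambda)\in\Lambda$ for all $\lambda\in L$, which means that $f$ induces $\varphi$.
\end{proof}

\subsection{A Torelli theorem}

We use the same letter for an isomorphism $A\to A'$ and for its differential $T\to T'$. An element of $T\otimes T'$ is viewed as a bilinear form on $T^*\times T'^*$.

\begin{prop}\label{prop:bilinear}
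Let $0\neq\kappa\in T\otimes T'$ satisfy $\kappa(\ell_m,\ell'_{\varphi m})=0$ for all $m\in\Oc$. Then $\varphi$ is induced by an isomorphism of ppavs $f\colon A\to A'$. For any such $f$, the tensor $(1\otimes f^{-1})\kappa\in T\otimes T$ is skew.
\end{prop}
\begin{proof}
Regard $\kappa$ as a nonzero element of $\Sym^2(T\oplus T')$. The value of $\partial_\kappa\bigl(\theta_m(z)\theta'_{\varphi m}(z')\bigr)$ at the origin is $\kappa(d\theta_m(0),d\theta'_{\varphi m}(0))$. It vanishes for odd $m$ by hypothesis, and for even $m$ by parity. By Lemmas \ref{lem:product} and \ref{lem:sasaki}, $B$ is decomposable. Lemma \ref{lem:split} now gives $f$.

Any $f$ inducing $\varphi$ maps the divisor of $\theta_m$ to that of $\theta'_{\varphi m}$. So $\ell'_{\varphi m}\circ f$ is a nonzero multiple of $\ell_m$. The symmetric part of $(1\otimes f^{-1})\kappa$ then vanishes on all the $\ell_m$, and it is zero by Corollary \ref{cor:noquadric}.
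\end{proof}

\begin{thm}\label{thm:torelli}
Let $A$ and $A'$ be indecomposable ppavs of dimension $g\ge2$, and let $\varphi\colon A[2]\to A'[2]$ be a symplectic isomorphism. Let $\Pi\subset T$ be a subspace of dimension at least two, and let $u\colon\Pi\to T'$ be an injective linear map. Assume that for every $m\in\Oc$ the linear forms $\ell_m|_\Pi$ and $\ell'_{\varphi m}\circ u$ are linearly dependent.

Then $\varphi$ is induced by an isomorphism of ppavs $f\colon A\to A'$, and $u$ is a scalar multiple of $f|_\Pi$.
\end{thm}
\begin{proof}
Let $x,y\in\Pi$ be independent. The tensor $\kappa=x\otimes uy-y\otimes ux$ satisfies the hypothesis of Proposition \ref{prop:bilinear}. This gives an isomorphism $f$, which we fix. Put $M=f^{-1}u$. For all independent $x,y\in\Pi$ the tensor $x\otimes My-y\otimes Mx$ is skew, that is,
$$x\cdot My=y\cdot Mx\quad\text{in }\Sym^2T.$$
By unique factorization, $Mx$ is a multiple of $x$. As this holds for every $x\in\Pi$, the map $M$ is a scalar.
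\end{proof}

An isomorphism of polarized Jacobians is induced, up to sign, by an isomorphism of curves. Taking $\Pi=T$ we obtain:

\begin{cor}\label{cor:curves}
Let $C,C'\subset\Ps^{g-1}$ be smooth canonical curves, and let $\varphi\colon JC[2]\to JC'[2]$ be a symplectic isomorphism. If $H_m=H'_{\varphi m}$ whenever both hyperplanes are defined, then $C=C'$.\qed
\end{cor}

\begin{example}
The case $\dim\Pi=2$ says that the points cut by the labelled theta hyperplanes on a line, taken up to $\mathrm{PGL}_2$, determine both the abelian variety and the line. For instance, a smooth plane quartic is determined up to isomorphism by the 28 labelled points in which its bitangents meet any line that is not a bitangent.
\end{example}

\section{The unordered theta hyperplanes}\label{sec:unordered}

We now remove the labelling, at the price of a generality assumption. The group $S=\Sp_{2g}(\F_2)$ acts on $\Oc$, and we regard it as a subgroup of the symmetric group $\mathfrak S(\Oc)$.

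\subsection{Permutations of the odd characteristics}

The following lemma is known, and we include a proof for completeness. We use a consequence of the classification of finite simple groups \cite[\S7.7]{DM}: a 3-transitive group whose degree $N$ is larger than 24 and is not a power of two either contains the alternating group or is contained in $\mathrm{P\Gamma L}_2(N-1)$.

\begin{lemma}\label{lem:maximal}
Let $g\ge4$ and $S\subset G\subset\mathfrak S(\Oc)$. Then $G=S$ or $G$ contains the alternating group.
\end{lemma}
\begin{proof}
The group $S$ is transitive on $\Oc$. Fix an odd form $Q$, whose stabilizer is the orthogonal group $\mathrm O(Q)$. The odd forms are the $Q+\langle\eta,\cdot\rangle$ with $Q(\eta)=0$, so we may identify $\Oc$ with the set $\{Q=0\}$. By Witt's theorem, $S$ has two orbits on ordered triples of distinct elements of $\Oc$. The orbit of $(0,\eta,\eta')$ is determined by $\langle\eta,\eta'\rangle$.

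Suppose that $G$ preserves these two orbits, and let $\sigma\in G$ fix $0$. Then $\sigma$ preserves the pairing on $\{Q=0\}$, and this set spans $\F_2^{2g}$. If $\sum\eta_i=0$, then $\sum\sigma\eta_i$ is orthogonal to every $\sigma\eta$, so it vanishes. Thus $\sigma$ extends to a linear map, which lies in $\mathrm O(Q)$. It follows that $G=S$.

Otherwise $G$ is 3-transitive. The point stabilizers of $\mathrm{P\Gamma L}_2$ are solvable, while $\mathrm O(Q)$ is not. Hence $G$ contains the alternating group.
\end{proof}

\subsection{A general ppav is determined by its unordered theta hyperplanes}

Let $\Uc\subset\Ac_g$ be the open set of indecomposable ppavs for which all the $\ell_m$ are nonzero. It contains the open set considered in \cite{CS2}. We denote by $\Ac_g(r)$ the moduli space of ppavs with a level $r$ structure.

\begin{thm}\label{thm:unordered}
Let $g\ge4$, and let $X\subset\Uc$ be an irreducible closed subvariety whose preimage in $\Ac_g(2)$ is irreducible; for example, $X=\Uc$. There is a dense open subset $X^\circ\subset X$ with the following property.

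If $A\in X^\circ$ and $A'\in X$, every projective isomorphism $\Ps(T)\to\Ps(T')$ which carries the unordered theta hyperplanes of $A$ to those of $A'$ is induced by an isomorphism of ppavs $A\to A'$.
\end{thm}
\begin{proof}
A ppav $A\in X$, a level two structure and an isomorphism $\Ps(T)\simeq\Ps^{g-1}$ give a configuration $(H_m)\in(\Ps^{g-1\,*})^\Oc$. Let $Y_0$ be the set of these configurations. Take an irreducible component of the preimage of $X$ in $\Ac_g(8)$. It maps onto the preimage of $X$ in $\Ac_g(2)$, so $Y_0$ is the image of the projective frame bundle over that component. Therefore $Y_0$ is constructible and its closure $Y$ is irreducible. The stabilizer $G$ of $Y$ in $\mathfrak S(\Oc)$ contains $S$. We claim that $G=S$.

Suppose that $G$ contains a 3-cycle $\sigma$. For general $y\in Y$, both $y$ and $\sigma y$ lie in $Y_0$. Let $A$ and $A'$ be corresponding ppavs. Their tangent spaces are identified with $\C^g$, and their level structures give a symplectic isomorphism $\varphi$. We have $H'_{\varphi m}=H_m$ except for three values of $m$, whose hyperplanes are permuted.

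Since $g\geq4$, these three hyperplanes contain a common vector $x\ne0$. For any $x'$ independent of $x$, the tensor $x\otimes x'-x'\otimes x$ satisfies the hypothesis of Proposition \ref{prop:bilinear}. So $\varphi$ is induced by an isomorphism $f$, and $x\cdot f^{-1}x'=x'\cdot f^{-1}x$ for all $x'$. By unique factorization $f^{-1}x=cx$ for some scalar $c$, and then $f^{-1}x'=cx'$ for all $x'$. Thus $f$ acts trivially on $\Ps^{g-1}$, which gives $\sigma y=y$.

If $G$ contained the alternating group, every 3-cycle would act trivially on $Y$. All the theta hyperplanes of a ppav in $X$ would then coincide, contrary to Corollary \ref{cor:noquadric}. The claim now follows from Lemma \ref{lem:maximal}.

The closed set $\bigcup_{\sigma\notin S}\sigma Y$ is stable under $S$ and $\mathrm{PGL}_g$, and it does not contain $Y$. So the ppavs whose configurations lie outside it form a dense open subset $X^\circ\subset X$. Let $A$ and $A'$ be as in the statement. After identifying $\Ps(T)$ with $\Ps(T')$ by the given map, their configurations satisfy $y=\sigma y'$ for some permutation $\sigma$. Then $y\in\sigma Y$, so that $\sigma\in S$, and Theorem \ref{thm:torelli} applies.
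\end{proof}

\begin{rem}
The hypothesis on $X$ holds for the Jacobian locus, and this gives the main theorem of \cite{CS2}. It also holds for the closure of the Prym locus. For $g=2$ one has $S=\mathfrak S(\Oc)$, so the labelling is irrelevant. For $g=3$ the general ppav is the Jacobian of a plane quartic, and the result is in \cite{CS1,L1}.
\end{rem}

\section{Riemann's relations as linear systems}\label{sec:linear}

We turn to the explicit reconstruction. The input is a linear form $h_m$ defining each theta hyperplane, chosen with an arbitrary scaling. In this section we write down linear systems for the missing scalars, and prove that their solutions are unique for a general Jacobian. The proof is an induction on the genus.

\subsection{Regular abelian varieties}

We identify skew matrices with elements of $\bigwedge^2\C^{2^g}$. For $\eta\in\F_2^{2g}$ let $\Oc_\eta=\{m\in\Oc: m+\eta\in\Oc\}$. Consider the following system in unknowns $c_m=c_{m+\eta}$, where $m\in\Oc_\eta$:
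\begin{equation}\tag{$R_\eta$}
\sum_{m\in\Oc_\eta}c_m\,h_m(x)^2h_{m+\eta}(x)^2\;P_m\wedge P_{m+\eta}=0\qquad\text{for all }x\in T.
\end{equation}
For $\mu\in\C^\Oc$ we set
$$\Omega_\mu(x)=\sum_{m\in\Oc}\mu_mh_m(x)^2P_m.$$

\begin{lemma}\label{lem:systems}\
\begin{enumerate}
\item The matrix $\Omega_\mu(x)$ has rank at most two for all $x$ if and only if, for every $\eta$, the products $c_m=\mu_m\mu_{m+\eta}$ solve $(R_\eta)$. In particular, if $h_m=\ell_m$, then $c_m=1$ is a solution.
\item The dimension of the space of solutions of $(R_\eta)$ depends only on $A$ and on the two-torsion point corresponding to $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The rank condition is $\Omega_\mu\wedge\Omega_\mu=0$. By \eqref{eq:pauli}, $P_k$ acts on $P_m\wedge P_{m+\eta}$ by the sign $(-1)^{\langle k,\eta\rangle}$. So the terms belonging to different $\eta$ vanish separately. The last assertion of (1) follows from \eqref{eq:Omega}.

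Rescaling the $h_m$ only rescales the unknowns. A change of symplectic basis permutes the characteristics by an affine map $\gamma$, whose linear part is the change of basis of $A[2]$. It multiplies each theta function by a constant and by a common factor $e^{\xi(z)}$, with $\xi$ quadratic. The $\theta_m^2$ and the $\Theta_\sigma$ span the same space, so the new vector of second order theta functions is $e^{2\xi}U\Theta$ for an invertible matrix $U$. By \eqref{eq:addition}, $U^\tr P_{\gamma m}U$ is a nonzero multiple of $P_m$. This proves (2).
\end{proof}

\begin{defin}
A ppav $A\in\Uc$ is regular if no even theta constant $\theta_n(0)$ vanishes and every system $(R_\eta)$ has a one-dimensional space of solutions.
\end{defin}

By Lemma \ref{lem:systems} this is an intrinsic, Zariski open condition.

\subsection{An action of the symmetric group on three letters}

Regard $P_m$ as an element of $(\C^{2^g})^{\otimes2}$. Let $\Vc_g\subset(\C^{2^g})^{\otimes4}$ be the span of the tensors $P_m\otimes P_m$, whose elements we view as functions of $m$. By \eqref{eq:pauli}, $\Vc_g$ is the space of invariants of the operators $P_k^{\otimes4}$. It is therefore stable under permutations of the four factors. The Klein four-group acts trivially on it, so we only consider the group $\mathfrak S_3$ permuting the first three factors.

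The transposition $(12)$ multiplies $P_m\otimes P_m$ by $+1$ or $-1$ according to the parity of $m$. Its eigenspaces $\Vc_g^+$ and $\Vc_g^-$ are the functions on even and on odd characteristics. Let $\pi^+$ and $\pi^-$ be the projectors onto the trivial and the sign isotypic components. Put
$$I_g=\pi^+\Vc_g\subset\Vc^+_g,\qquad\rho=(23)-(13).$$
The kernel of $\rho$ on $\Vc_g^+$ is $I_g$, and $\pi^-\rho=0$. On $\Vc_g^-$ one has $3\pi^-=1-(23)-(13)$. With pointwise products of functions, the system $(R_0)$ reads
$$\pi^-\bigl(c\,h(x)^4\bigr)=0\qquad\text{for all }x.$$

Denote the genus one characteristics $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$ by $1,2,3,*$. From now on $j$ ranges over $1,2,3$, and we set $\epsilon_1=1$, $\epsilon_2=\epsilon_3=-1$. Since $\Vc_g=\Vc_1\otimes\Vc_{g-1}$ as representations, with $\Vc_0=\C$, we may write $f\in\Vc_g$ as $(f_1,f_2,f_3;f_*)$ with entries in $\Vc_{g-1}$.

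\begin{lemma}\label{lem:branching}\
\begin{enumerate}
\item Let $f\in\Vc_g^-$ with $\pi^-f=0$. Then $\epsilon_j\pi^-f_j$ is independent of $j$, and $(1-\pi^-)\sum_j\epsilon_jf_j=\rho f_*$.
\item Let $f\in I_g$. Then $\sum_j\epsilon_j\pi^+f_j=0$. If all the $f_j$ vanish, so does $f_*$. If $f_*=0$, all the $f_j$ lie in $I_{g-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $[ijkl]$ denote the standard basis of $(\C^2)^{\otimes4}$, and set
\begin{align*}
\mathsf d&=[0000]+[1111],&\mathsf a&=[0011]+[1100],\\
\mathsf b&=[0101]+[1010],&\mathsf c&=[0110]+[1001].
\end{align*}
The four tensors $P_m\otimes P_m$ of genus one are $\mathsf d+\mathsf a$, $\mathsf d-\mathsf a$, $\mathsf b+\mathsf c$, $\mathsf b-\mathsf c$. Hence
$$
f=\mathsf d\otimes(f_1+f_2)+\mathsf a\otimes(f_1-f_2)+\mathsf b\otimes(f_3+f_*)+\mathsf c\otimes(f_3-f_*).
$$
The transposition $(23)$ exchanges $\mathsf a$ and $\mathsf b$, while $(13)$ exchanges $\mathsf a$ and $\mathsf c$. Each fixes the other two vectors.

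In (1) we have $f_j\in\Vc_{g-1}^-$ and $f=(23)f+(13)f$. The coefficient of $\mathsf d$ gives $\pi^-(f_1+f_2)=0$, and that of $\mathsf a$ gives
$$
f_1-f_2=(23)(f_3+f_*)+(13)(f_3-f_*)=f_3-3\pi^-f_3+\rho f_*.
$$
The assertions follow by applying $\pi^-$ and $1-\pi^-$.

In (2) we have $f_j\in\Vc^+_{g-1}$ and $f_*\in\Vc_{g-1}^-$. The equation $(23)f=f$ says that $(23)$ fixes $f_1+f_2$ and $f_3-f_*$, and that
$$(23)(f_1-f_2)=f_3+f_*.$$
This last equation gives the first two assertions. If $f_*=0$, then $(23)$ fixes $f_3$, hence $f_1-f_2$, hence every $f_j$.
\end{proof}

When no even theta constant vanishes, we define $\vartheta\in\Vc_g^+$, and $u(x,y)\in\Vc_g^+$ for $x,y\in T$, by
$$
\vartheta_n=\theta_n(0)^4,\qquad u_n(x,y)=\frac{\partial_x\partial_y\theta_n(0)}{\theta_n(0)}.
$$

\begin{lemma}\label{lem:even}
The functions $\vartheta$ and $\vartheta\,u(x,y)$ lie in $I_g$. If $A$ is indecomposable and $x,y\neq0$, then $u_n(x,y)$ is not constant in $n$.
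\end{lemma}
\begin{proof}
For any vector $\alpha$, the average of $\alpha^{\otimes4}$ under the operators $P_k^{\otimes4}$ is a symmetric tensor. By \eqref{eq:pauli}, the function $n\mapsto(\alpha^\tr P_n\alpha)^2$ therefore lies in $I_g$. Taking $\alpha=v$ gives $\vartheta$. Differentiating at $v$ in the direction $\beta=\partial_x\partial_y\Theta(0)$ gives a multiple of $\vartheta\,u(x,y)$, because \eqref{eq:addition} yields
$$\beta^\tr P_nv=2\,u_n(x,y)\,v^\tr P_nv.$$
If $u_n(x,y)=c$ for all $n$, then $(\beta-2cv)^\tr P_nv=0$ for all even $n$. So the symmetric product of $\beta-2cv$ and $v$ vanishes, and $\beta=2cv$. This contradicts Lemma \ref{lem:sasaki}.
\end{proof}

\subsection{Attaching an elliptic tail}

In the rest of this section, ``general'' means outside a proper closed analytic subset of the Teichm\"uller space of curves, or of pointed curves. These spaces are connected, so a rank condition holds generically as soon as it holds at one point. It is classical that a general curve has all $\theta_n(0)$ and all $\ell_m$ nonzero. We represent a point of a curve by the vector $p\in T$ of the values of the normalized differentials in a local coordinate. For general $p$, all the $\ell_m(p)$ are nonzero.

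Let $C$ be a general curve of genus $g-1\geq1$ with period matrix $\tau$, and let $p_0$ be a general point of $C$. Attach at $p_0$ an elliptic curve with period $\tau_1$. By \cite[Ch.~III]{Fay} and \cite{Ya}, this nodal curve has a smoothing $C_t$ with the following properties. Away from the node, the normalized differentials depend holomorphically on $t$ and specialize to those of the two components. The period matrix is holomorphic in $t$ and, after rescaling $t$, it equals
$$
\begin{pmatrix}\tau_1+O(t)&2\pi i\,t\,p_0^\tr+O(t^2)\\ 2\pi i\,t\,p_0+O(t^2)&\tau+O(t)\end{pmatrix}.
$$
Use coordinates $(s,z)\in\C\oplus\C^{g-1}$. For a genus one characteristic $r$, expanding the theta series gives
\begin{equation}\label{eq:expansion}
\theta_{(r,m)}(s,z)=\theta_r(s)\,\theta_m(z)+t\,\partial_s\theta_r(s)\,\partial_{p_0}\theta_m(z)+O(t^2).
\end{equation}
On the right, the theta functions are taken at the diagonal blocks of the period matrix.

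Put $e_j=\partial_s^2\theta_j(0)/\theta_j(0)$, evaluated at $\tau_1$. These three numbers are distinct: up to a common additive constant, they are the values of $-\wp$ at the half periods.

We use the degeneration as follows. Take linear equations satisfied by the solutions of a system on $C_t$. Multiply each by a power of $t$ for which it is holomorphic at $t=0$, and set $t=0$. For small $t\ne0$, the dimension of the solution space on $C_t$ is at most that of these \emph{limit equations}.

\begin{prop}\label{prop:even}
For a general curve of genus $g\ge1$ and a general point $p$ on it,
$$
\{c\in I_g\ :\ c\,u(p,y)\in I_g\ \text{ for all }y\in T\}=\C\vartheta .
$$
\end{prop}
\begin{proof}
By Lemma \ref{lem:even} it suffices to show that this space has dimension at most one. For $g=1$, Lemma \ref{lem:branching}(2) gives the two independent equations $\sum\epsilon_jc_j=\sum\epsilon_je_jc_j=0$.

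Let $g\geq2$, and follow a general point $p\neq p_0$ of $C$ in the family $C_t$. It is represented by $p_t=(\beta t+O(t^2),\,p+O(t))$ for some $\beta\in\C$. Let $\mathbf e=(1,0)$ and $y\in\C^{g-1}$. For $m$ odd and $n$ even of genus $g-1$, formula \eqref{eq:expansion} gives
\begin{align*}
u_{(j,n)}(p_t,\mathbf e)&=t\,e_j\bigl(u_n(p,p_0)+\beta\bigr)+O(t^2),&
u_{(*,m)}(p_t,\mathbf e)&=\frac{\ell_m(p)}{t\,\ell_m(p_0)}+O(1),\\
u_{(j,n)}(p_t,y)&=u_n(p,y)+O(t),&
u_{(*,m)}(p_t,y)&=O(1).
\end{align*}

Let $c=(c_1,c_2,c_3;c_*)\in I_g$ be a solution of the limit equations. The limit of the condition $t\,c\,u(p_t,\mathbf e)\in I_g$ is
$$\bigl(0,0,0;\ c_*\,\ell(p)/\ell(p_0)\bigr)\in I_g.$$
By Lemma \ref{lem:branching}(2), $c_*=0$. Apply the same lemma to $c$ and to the limit of $c\,u(p_t,y)$. We find that $c_j$ and $c_j\,u(p,y)$ lie in $I_{g-1}$. By induction $c_j=\gamma_j\vartheta$, where $\gamma_j\in\C$ and $\vartheta$ now refers to $C$. The first assertion of the lemma gives $\sum\epsilon_j\gamma_j=0$.

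Finally, we apply that first assertion to $c\,u(p_t,\mathbf e)$ and divide by $t$. The limit equation is
$$
\Bigl(\sum_j\epsilon_je_j\gamma_j\Bigr)\,\pi^+\bigl(\vartheta\,(u(p,p_0)+\beta)\bigr)=0 .
$$
By Lemma \ref{lem:even}, the function $\vartheta\,(u(p,p_0)+\beta)$ is a nonzero element of $I_{g-1}$. Hence $\sum\epsilon_je_j\gamma_j=0$, and $(\gamma_j)$ is unique up to a scalar.
\end{proof}

\subsection{A general Jacobian is regular}

By \eqref{eq:expansion}, the theta hyperplanes of $C_t$ have equations
\begin{equation}\label{eq:hyperplanes}
\begin{aligned}
h_{(j,m)}(s,z)&=\bigl(\ell_m(z)+O(t)\bigr)+t\,s\,\bigl(e_j\ell_m(p_0)+O(t)\bigr),\\
h_{(*,n)}(s,z)&=s\,\bigl(1+O(t)\bigr)+t\,\bigl(u_n(p_0,z)+O(t)\bigr).
\end{aligned}
\end{equation}
Here the error terms do not involve $s$.

\begin{prop}\label{prop:odd}
For a general curve of genus $g\geq1$, the system $(R_0)$ has a one-dimensional space of solutions.
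\end{prop}
\begin{proof}
For $g=1$ there is only one unknown. Let $g\ge2$ and write the unknown as $c=(\epsilon_1b_1,\epsilon_2b_2,\epsilon_3b_3;c_*)$. For $0\le k\le4$ set
$$
F_j^k=e_j^k\,b_j\,\ell(p_0)^k\,\ell(z)^{4-k}\in\Vc^-_{g-1},\qquad G^k=c_*\,u(p_0,z)^{4-k}\in\Vc^+_{g-1}.
$$
By \eqref{eq:hyperplanes}, the coefficient of $\binom4ks^k$ in $c\,h^4$ has components
$$t^k\bigl(\epsilon_jF^k_j+O(t)\bigr)\qquad\text{and}\qquad t^{4-k}\bigl(G^k+O(t)\bigr).$$
This coefficient is killed by $\pi^-$. Lemma \ref{lem:branching}(1) gives the following limit equations, valid for all $z$:
\begin{itemize}
\item[(i)] $\pi^-F_j^k$ is independent of $j$, for every $k$;
\item[(ii)] $(1-\pi^-)\sum_jF_j^k=0$ for $k=0,1$;
\item[(iii)] $(1-\pi^-)\sum_jF_j^2=\rho G^2$;
\item[(iv)] $\rho G^3=\rho G^4=0$.
\end{itemize}
By (iv) and Proposition \ref{prop:even}, $c_*$ is a multiple of $\vartheta$. It therefore suffices to show that a solution with $c_*=0$ vanishes.

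By (i) with $k=0$, the differences $b_j-b_{j'}$ solve $(R_0)$ for the curve $C$, with $h=\ell$. By induction they are constant. So $b_j=a+\gamma_j$, where $a\in\Vc_{g-1}^-$ and the $\gamma_j$ are constants with $\sum\gamma_j=0$. Polarizing the identity $\pi^-(\ell(z)^4)=0$ gives
\begin{equation}\label{eq:polar}
\pi^-\bigl(\ell(p_0)^k\ell(z)^{4-k}\bigr)=0 .
\end{equation}
Since the $e_j$ are distinct, (i) with $k=1$ now gives $\pi^-(a\,\ell(p_0)\ell(z)^3)=0$.

On the other hand, (ii) with $k=0$ gives $(1-\pi^-)(a\,\ell(z)^4)=0$. Polarizing, we get $(1-\pi^-)(a\,\ell(p_0)\ell(z)^3)=0$. Hence $a\,\ell(p_0)\ell(z)^3=0$ for all $z$, and $a=0$.

In view of \eqref{eq:polar}, equations (ii) and (iii) become $\sum_je_j^k\gamma_j=0$ for $k=0,1,2$. The Vandermonde determinant of the $e_j$ is nonzero, so all the $\gamma_j$ vanish.
\end{proof}

\begin{thm}\label{thm:regular}
For every $g\ge2$, the Jacobian of a general curve of genus $g$ is regular. Consequently a general ppav is regular.
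\end{thm}
\begin{proof}
It remains to treat the systems $(R_\eta)$ with $\eta\ne0$. The mapping class group is transitive on the nonzero two-torsion points. By Lemma \ref{lem:systems}(2), we may assume that $\eta$ has genus one part $(0,1)$ and is zero otherwise. Then $\Oc_\eta$ consists of the pairs $(1,m)$, $(2,m)$, where $m$ is odd of genus $g-1$.

Write $\C^{2^g}$ as the sum of two copies of $\C^{2^{g-1}}$, and let $P_m'$ and $P_m''$ be the two corresponding copies of $P_m$. We have $P_{(1,m)}=P_m'+P_m''$ and $P_{(2,m)}=P_m'-P_m''$, so that
$$P_{(1,m)}\wedge P_{(2,m)}=P_m'\wedge P_m'-P_m''\wedge P_m''.$$
By \eqref{eq:hyperplanes}, the limit of $(R_\eta)$ is then the system $(R_0)$ for the curve $C$. We conclude by Proposition \ref{prop:odd}.
\end{proof}

\section{The equations of the canonical curve}\label{sec:equations}

In this section $g\geq3$. We first recover the matrix $\Omega$ of \eqref{eq:Omega} from the forms $h_m$, and then read off the curve.

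\begin{prop}\label{prop:scalars}
Let $A$ be regular. There exists $\mu\in(\C^*)^\Oc$ such that $\Omega_\mu(x)$ has rank at most two for all $x$. For any such $\mu$, the matrix $\Omega_\mu$ is a constant multiple of $P_k\Omega P_k^\tr$ for some characteristic $k$.
\end{prop}
\begin{proof}
We may assume $h_m=\ell_m$. Then $\mu=1$ has the required property. For any other such $\mu$, regularity and Lemma \ref{lem:systems} show that $\mu_m\mu_{m+\eta}=\chi(\eta)$ is independent of $m\in\Oc_\eta$. Rescale $\mu$ so that $\chi(0)=1$. Then $\mu_m=\pm1$.

Given $\eta$ and $\eta'$, there is an odd quadratic form vanishing on both. Indeed, start with any form vanishing on them. They lie in a nondegenerate subspace of dimension at most four, and since $g\geq3$ we can adjust the Arf invariant on its orthogonal complement. By \eqref{eq:quadratic}, this gives an $m$ such that $m$, $m+\eta$ and $m+\eta'$ are odd. Hence
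$$\chi(\eta)\chi(\eta')=\mu_{m+\eta}\,\mu_{m+\eta'}=\chi(\eta+\eta').$$
So $\chi=(-1)^{\langle k,\cdot\rangle}$ for some $k$, and $\mu_m=(-1)^{\langle k,m\rangle}$ up to a global sign. The statement follows from \eqref{eq:pauli}.
\end{proof}

Such a $\mu$ is computed as follows. Take a nonzero solution $c^\eta$ of each system $(R_\eta)$, and put $\mu_m=\pm\sqrt{c^0_m}$. Choose the signs so that, for each $\eta$, the ratio $\mu_m\mu_{m+\eta}/c^\eta_m$ is independent of $m$. This is a linear system over $\F_2$, and it is solvable by the proposition.

Let $\Gamma_{00}$ be the space of second order theta functions which vanish to order at least four at the origin, introduced in \cite{GG}. We shall use the following theorem \cite{BD,Iz}: \emph{if $C$ has genus $g\geq3$ and no vanishing even theta constant, the common zero set in $\Ps(T)$ of the quartic terms of the elements of $\Gamma_{00}$ is the canonical curve.}

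\begin{thm}\label{thm:equations}
Let $A$ be a regular ppav of dimension $g\geq3$, for instance the Jacobian of a general curve. Let $h_m$ be any equations of its labelled theta hyperplanes, and let $\mu$ be as in Proposition \ref{prop:scalars}.
\begin{enumerate}
\item Up to a scalar, there is a unique vector $\hat v\neq0$ such that $\hat v\wedge\Omega_\mu(x)=0$ for all $x$. The numbers $(\hat v^\tr P_n\hat v)^2$ are proportional to the $\theta_n(0)^4$.
\item Choose $\psi\in\C^{2^g}$ with $\psi^\tr\hat v=1$. If $A$ is the Jacobian of $C$, the canonical curve is the common zero set of the quartics
$$
F_\phi(x)=\sum_{n\ \mathrm{even}}\frac{\bigl(\hat v^\tr P_n\,\Omega_\mu(x)\,\psi\bigr)^2}{\hat v^\tr P_n\hat v}\;\psi^\tr P_n\phi\,,\qquad\phi\in\bigcap_{y\in T}\ker\Omega_\mu(y).
$$
\end{enumerate}
\end{thm}
\begin{proof}
Conjugate $\Omega_\mu$ by $P_k$, and apply $P_k$ to $\hat v$, $\psi$ and $\phi$. By \eqref{eq:pauli}, this multiplies each of the three expressions containing $P_n$ by $(-1)^{\langle k,n\rangle}$, so it does not change $F_\phi$. Constant factors are also harmless. By Proposition \ref{prop:scalars} we may thus assume
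$$\Omega_\mu=\Omega=qv^\tr-vq^\tr.$$

If $x$ and $y$ are independent, so are $v$, $q(x)$ and $q(y)$, by Lemma \ref{lem:sasaki}. Hence $\hat v$ is a multiple of $v$, and we take $\hat v=v$. Since $v^\tr P_nv=\theta_n(0)^2$, this proves (1). The same independence shows that $\phi$ lies in the common kernel if and only if $\phi^\tr v=0$ and $\phi^\tr q=0$. This means that $\phi^\tr\Theta\in\Gamma_{00}$.

Put $\hat q(x)=\Omega(x)\psi=q(x)-(\psi^\tr q(x))\,v$, and expand
$$
\hat\Theta(z):=e^{-\psi^\tr q(z)}\,\Theta(z)=v+\hat q(z)+\hat w(z)+\cdots,
$$
where $\hat w$ is quartic. For $\phi$ as above, $\phi^\tr\hat w$ is the quartic term of $\phi^\tr\Theta$.

Write $(\alpha,\beta)_n=\alpha^\tr P_n\beta$. By \eqref{eq:addition}, both sides of
$$
(\Theta(2z),v)_n\,(v,v)_n=(\Theta(z),\Theta(z))_n^2
$$
are equal to $\theta_n(2z)^2\theta_n(0)^2$. The identity also holds for $\hat\Theta$, since both sides get multiplied by $e^{-4\psi^\tr q(z)}$. Comparing the terms of degree four, we find
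$$
\frac{2\,(v,\hat q)_n^2}{(v,v)_n}=6\,(\hat w,v)_n-(\hat q,\hat q)_n .
$$
Multiply by $\psi^\tr P_n\phi$ and sum over the even characteristics. By \eqref{eq:pauli},
$$\sum_{n\ \mathrm{even}}(\alpha,\beta)_nP_n=2^{g-1}(\alpha\beta^\tr+\beta\alpha^\tr).$$
Since $\phi^\tr v=\phi^\tr\hat q=0$ and $\psi^\tr v=1$, we obtain
$$F_\phi=3\cdot2^{g-1}\,\phi^\tr\hat w.$$
So the $F_\phi$ are exactly the quartic terms of the elements of $\Gamma_{00}$, and (2) follows from the theorem quoted above.
\end{proof}

\begin{rem}
The number of linear systems involved, and their sizes, are polynomial in $N$. The whole reconstruction therefore takes $N$ square roots and polynomially many arithmetic operations in $N$. It uses neither the period matrix nor the points of tangency.
\end{rem}

\end{document}
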